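\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\bma}{\begin{pmatrix}}
\newcommand{\ema}{\end{pmatrix}}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\br}{\mathbf r}
\newcommand{\bb}{\mathbf b}
\newcommand{\be}{\mathbf e}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}

\title{Completeness of vector NLS solitons interacting with a boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

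\begin{abstract}
We prove that dressing the boundary is a complete method for the focusing $n$-component vector nonlinear Schr\"odinger equation on the half-line: the locally uniform limits of its explicit multi-soliton solutions are exactly the continuous solutions of the boundary problem. This holds for the Robin boundary conditions (BCs), the mixed Neumann/Dirichlet BCs and, more generally, the mixed Robin/Dirichlet BCs. The given solution may be large and non-decaying, and it need only be defined in an open region $0\le x<b(t)$. The approximating solitons satisfy the BCs exactly and for all times. For smooth solutions with boundary values of Gevrey order $\sigma\in(1,2)$, $N$ solitons give the accuracy $\exp(-cN^{1/\sigma})$. In particular, radiation and boundary-bound solitons are limits of moving solitons.
\end{abstract}

\section{Introduction}

Since the work of Sklyanin \cite{Skl}, it is known that a soliton equation can remain integrable in the presence of a boundary, provided that the boundary conditions (BCs) come from a reflection symmetry of its Lax pair. Darboux-dressing transformations (DTs) that respect this symmetry produce explicit solutions of the boundary problem. The question addressed here is how much of the boundary problem these explicit solutions describe.

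Our model is the focusing vector nonlinear Schr\"odinger (VNLS) equation, or Manakov system \cite{Man},
\begin{equation}\label{eq:nls}
i\br_t+\br_{xx}+2|\br|^2\br=0\,,\qquad \br(x,t)\in\CC^n\,,\quad x\ge0\,,
\end{equation}
which governs polarized light in fibers and multi-component condensates. We impose the BCs
\begin{equation}\label{eq:bc}
P(\br_x-2\alpha\br)\rvert_{x=0}=0\,,\qquad P^\perp\br\rvert_{x=0}=0\,,
\end{equation}
where $\alpha\in\RR$, $P$ is any orthogonal projection of $\CC^n$ and $P^\perp=I_n-P$. The choice $P=I_n$ gives the Robin BCs and $\alpha=0$ gives the mixed Neumann/Dirichlet BCs. These are the two classes studied by Caudrelier and Zhang \cite{CZ}.

Using the method of \emph{dressing the boundary} \cite{Z}, C.~Zhang and D.-j.~Zhang \cite{ZZ} constructed $N$-soliton solutions for both classes, and boundary-bound solitons for the first one. Soliton solutions have since been obtained for time-dependent BCs and for higher flows \cite{Gru,Xia,CCRZ,Hier}. For the scalar Robin problem with decaying data there is also an inverse scattering theory \cite{IS,LL,Z2}, see \cite{ACK} for recent developments. In that theory the multi-solitons are exceptional: they are the solutions without radiation.

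Limits of multi-solitons have been studied on the whole line. Examples are the compact families of Lundina and Marchenko \cite{LM}, the infinite-soliton solutions of \cite{GKZ} and the soliton gases of \cite{GGMN,GMM,GJZZ}. These limits form special classes of solutions, determined by the way in which the eigenvalues accumulate. For general solutions, Grinevich \cite{Gri} proved that smooth periodic solutions of the focusing NLS equation are limits of finite-gap ones. Theorems of Runge type, in which arbitrary local solutions are approximated by global ones, are known for the linear Schr\"odinger equation \cite{Kal,EP}.

We prove a nonlinear theorem of Runge type in which the global solutions are those of \cite[Prop.~1]{ZZ}: \emph{every continuous solution of \eqref{eq:nls}--\eqref{eq:bc} in an open region $0\le x<b(t)$ is a locally uniform limit of half-line multi-solitons with the same BCs}. No smallness, decay or spectral assumption is made. To our knowledge this is new already for $n=1$.

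The work closest to ours in method is that of Domrin \cite{Dom1,Dom2,Dom3}. He showed that Riemann problems with unitary symmetry are always solvable, and deduced that local real-analytic solutions of the focusing equation extend to a strip. We use this solvability together with the spectral analysis of the $t$-part of the Lax pair from Fokas' method \cite{Fok}. Describing a solution by its Gevrey boundary values is an idea familiar from the linear control theory \cite{MRR}. The main difficulty is to pass from general spectral data to finitely many eigenvalues while keeping both the unitary and the reflection symmetry \emph{exactly}. We do this at the level of the Weyl function, for which the first symmetry is no constraint and the second is a linear one.

The paper is organized as follows. Section 2 collects what we need on DTs and on factorization. Section 3 defines the half-line solitons for the BCs \eqref{eq:bc}. Section 4 contains the main result, Theorem~\ref{thm}, which includes a rate of convergence, and its proof. In Section 5 we give examples, show that one multi-soliton can approximate arbitrary profiles at several prescribed times, and show that local convergence cannot be replaced by convergence in $L^2(0,\infty)$.

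\section{DTs, Weyl functions and unitary factorization}

Equation \eqref{eq:nls} is the compatibility condition of $\Phi_x=U\Phi$, $\Phi_t=V\Phi$, where
\begin{equation}\label{eq:lax}
U=\bma -i\lambda I_n&\br\\-\br^\dagger&i\lambda\ema,\qquad
V=\bma -2i\lambda^2I_n+i\br\br^\dagger&2\lambda\br+i\br_x\\-2\lambda\br^\dagger+i\br_x^\dagger&2i\lambda^2-i|\br|^2\ema .
\end{equation}
The indices $11,12,21,22$ refer to the splitting $\CC^n\oplus\CC$, and $\be$ is the last basis vector. We write
\[
z=(x,t)\in\RR^2\,,\qquad \Sigma=\diag(I_n,-1)\,,\qquad E(z)=e^{-i(\lambda x+2\lambda^2t)\Sigma}\,,\qquad X^\sharp(\lambda)=X(\bar\lambda)^\dagger .
\]
The argument $\lambda$ is often suppressed, so that $X(0)$ means $z=0$ for functions of $z$ and $\lambda$. A matrix function is called \emph{unitary} if $X^\sharp X=I$.

We recall the standard facts on DTs \cite{FT,TU}. Let $\mu_1,\dots,\mu_\ell,\bar\mu_1,\dots,\bar\mu_\ell$ be distinct. A \emph{dressing matrix} with zeros $\mu_j$ is a product $D$, in any order, of $\ell$ factors
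\[
I+\frac{\bar\mu_j-\mu_j}{\lambda-\bar\mu_j}\,\Pi_j\,,
\]
where the $\Pi_j$ are orthogonal projections of rank one. It is unitary, and its inverse is a dressing matrix with zeros $\bar\mu_j$. The kernels $\ker D(\mu_j)=\CC w_j$ are lines. They can be prescribed arbitrarily, and the data $\{\mu_j,w_j\}$ determine $D$:
\begin{equation}\label{eq:D}
D(\lambda)=I-\sum_{j,k}\frac{w_j\,(G^{-1})_{jk}\,w_k^\dagger}{\lambda-\bar\mu_k}\,,\qquad G_{kl}=\frac{w_k^\dagger w_l}{\mu_l-\bar\mu_k}\,.
\end{equation}
In particular, the residue of $D$ at $\bar\mu_k$ has the form $u_kw_k^\dagger$, and that of $D^{-1}=D^\sharp$ at $\mu_k$ is $w_ku_k^\dagger$.

Let $D(z)$ be the dressing matrix with data $\{\mu_j,E(z,\mu_j)w_j\}$. Then $D(z)E(z)$ solves the Lax pair for the multi-soliton
\begin{equation}\label{eq:sol}
\br(z)=2i\lim_{\lambda\to\infty}\lambda D_{12}(z,\lambda)\,.
\end{equation}
Hence $D(z)E(z)D(0)^{-1}$, being the solution equal to $I$ at $z=0$, is entire in $\lambda$.

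We call $m=D_{12}/D_{22}=\sum_{k\ge1}m_k(z)\lambda^{-k}$ the \emph{Weyl function} of $\br$. The $x$-part of the Lax pair gives $m_x=-2i\lambda m+\br+m\br^\dagger m$, so that
\begin{equation}\label{eq:rec}
\br=2im_1\,,\qquad \br_x=4m_2\,,\qquad \partial_xm_k=-2im_{k+1}+\sum_{j+l=k}m_j\br^\dagger m_l\,.
\end{equation}
By \eqref{eq:rec} and \eqref{eq:nls}, every derivative of $\br$ in $x$ and $t$ is a universal polynomial in finitely many $m_k$, $m_k^\dagger$.

For a $\CC^n$-valued function $m(\lambda)$ with $|m|<1$, on a set invariant under conjugation, put
\begin{equation}\label{eq:W}
W(m)=\bma I_n&m\\-m^\sharp&1\ema,\qquad\text{so that}\qquad W^\sharp W=\diag(I_n+mm^\sharp,\,1+m^\sharp m)\,.
\end{equation}
If $X$ is unitary and $X_{12}/X_{22}=m$, then $W(m)^\sharp X$ is block diagonal. Therefore
\begin{equation}\label{eq:WD}
X=W(m)\Delta\quad\text{with $\Delta$ block diagonal.}
\end{equation}

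Finally, let $\cW$ be the Wiener algebra of matrix functions $X=\sum X_k\lambda^k$ on a circle $|\lambda|=a$, with the norm $\|X\|=\sum|X_k|a^k$. A \emph{factorization} of $H\in\cW$ is a representation $H=H_-^{-1}H_+$, where $H_+^{\pm1}\in\cW$ extend holomorphically inside the circle, $H_-^{\pm1}\in\cW$ extend outside, and $H_-(\infty)=I$. It is unique by Liouville's theorem. The Neumann series shows that it exists when $\|H-I\|\le1/4$, and that then
\begin{equation}\label{eq:small}
\|H_--I\|\le2\|H-I\|\,.
\end{equation}
The next lemma is known, cf.~\cite{Dom1}. It is where the focusing sign is essential.

\begin{lemma}[Unitary factorization]\label{lem:fac}
Every unitary $H\in\cW$ has a factorization, and its factors are unitary. If $H$ ranges over a compact set of unitary elements, there is a constant $C$ such that $\|H_-\|\le C$, and $\|H'_--H_-\|\le C\|H'-H\|$ whenever $\|H'-H\|\le1/C$.
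\end{lemma}

\begin{proof}
By the Birkhoff--Gohberg--Krein theorem \cite{CG}, $H=A_-\diag(\lambda^{k_j})A_+$ with integers $k_j$, where $A_+^{\pm1}\in\cW$ extend inside the circle and $A_-^{\pm1}\in\cW$ extend outside, including $\infty$. Suppose $k_j>0$, and let $y$ be $\lambda^{-k_j}$ times the $j$-th row of $A_-^{-1}$. Then $yH$ extends inside, so $yy^\sharp=(yH)(yH)^\sharp$ is entire and vanishes at $\infty$. Thus $|y|^2=0$ for large real $\lambda$, which is absurd. The same argument for $H=(H^\sharp)^{-1}=(A_-^\sharp)^{-1}\diag(\lambda^{-k_j})(A_+^\sharp)^{-1}$ excludes $k_j<0$. So a factorization exists. Since $H=H_-^\sharp(H_+^\sharp)^{-1}$ is another one, the factors are unitary.

Applying \eqref{eq:small} to $H_-H'H_+^{-1}$ shows that the factors are locally Lipschitz functions of $H$. This gives the second statement.
\end{proof}

\section{Integrable BCs and half-line solitons}

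With $\Theta=\diag(P-P^\perp,-1)$, the boundary matrix of \eqref{eq:bc} is
\begin{equation}\label{eq:K}
K(\lambda)=\frac{i\alpha+\lambda\Theta}{i\alpha-\lambda}=\diag(B(\lambda),1)\,,\qquad B(\lambda)=\frac{i\alpha+\lambda}{i\alpha-\lambda}\,P+P^\perp .
\end{equation}
It satisfies $K^\sharp(\lambda)=K(-\lambda)=K(\lambda)^{-1}$. We call a matrix function \emph{symmetric} if
\[
X(\lambda)K(\lambda)=K(\lambda)X(-\lambda)\,.
\]
Sums, products, inverses and the operation $\sharp$ preserve this property. One reads off from \eqref{eq:lax} that $V\rvert_{x=0}$ is symmetric if and only if \eqref{eq:bc} holds. Indeed, the off-diagonal blocks give \eqref{eq:bc}, and $B$ commutes with $\br\br^\dagger$ when $\br=P\br$.

We denote by $\Gamma=\RR\cup i\RR$ the set where $\lambda^2$ is real. The function $S$ below is the B\"acklund matrix of the mirror image method \cite{BT,CZ}.

\begin{lemma}[Preserving the boundary]\label{lem:sym}
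(a) Let $X$ be rational, or holomorphic and invertible off $\Gamma$. Assume that $X^{\pm1}$ are holomorphic near $\lambda=0$ and that $X\to I$ as $\lambda\to\infty$. If $S(\lambda)=X(\lambda)(i\alpha+\lambda\Theta)X(-\lambda)^{-1}$ extends to an entire function, then $X$ is symmetric.

(b) A dressing matrix with data $\{\mu_j,w_j\}$, $\{-\mu_j,\widetilde w_j\}$, $\mu_j\notin\Gamma$, is symmetric if and only if $\widetilde w_j$ is proportional to $K(-\mu_j)w_j$ for all $j$.
\end{lemma}

\begin{proof}
(a) Since $S/\lambda\to\Theta$, the difference $S-\lambda\Theta$ is constant. At $\lambda=0$ it equals $i\alpha I$.

(b) If $D$ is symmetric, then $D(-\mu_j)K(-\mu_j)w_j=K(-\mu_j)D(\mu_j)w_j=0$. Conversely, let the data be paired and take $X=D$. The residue of $S$ at $-\mu_j$ vanishes because $D(-\mu_j)K(-\mu_j)w_j=0$, and the one at $\mu_j$ vanishes because $D(\mu_j)K(\mu_j)\widetilde w_j=0$. As $S^\sharp(\lambda)=-S(-\lambda)$, there are no poles at $\pm\bar\mu_j$ either, and (a) applies.
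\end{proof}

Let $\cS_N$ be the set of multi-solitons \eqref{eq:sol} with the data
\begin{equation}\label{eq:data}
\Big\{\lambda_j,\bma\bb_j\\1\ema\Big\}\,,\qquad\Big\{-\lambda_j,\bma B(-\lambda_j)\bb_j\\1\ema\Big\}\,,\qquad j=1,\dots,N\,,
\end{equation}
where $\bb_j\in\CC^n$ and the $\lambda_j$ are distinct points of the open first quadrant. At $x=0$ the matrix $E$ is even in $\lambda$ and commutes with $K$, so the data stay paired. By Lemma~\ref{lem:sym}, $D$ is symmetric there, and so is $V=D_tD^{-1}-2i\lambda^2D\Sigma D^{-1}$. Hence every element of $\cS_N$ satisfies \eqref{eq:bc} for all $t$. For the Robin and the mixed Neumann/Dirichlet BCs, these are $N$-soliton solutions of \cite[Prop.~1]{ZZ}. No imaginary eigenvalues occur in \eqref{eq:data}.

\section{Completeness of dressing the boundary}

A relatively open set $\Omega\subset[0,\infty)\times\RR$ is called \emph{admissible} if with each point $(x,t)$ it contains the segment $[0,x]\times\{t\}$. Examples are the half-plane, the quarter-plane $t>0$, and any union of rectangles $[0,b)\times(t_1,t_2)$. The set need not be connected.

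Write $\cN(u)=2|u|^2u$. A \emph{solution in $\Omega$} is a continuous function $u:\Omega\to\CC^n$ such that
\begin{equation}\label{eq:weak}
\iint_\Omega\big[(i\phi_t+\phi_{xx})^\dagger u+\phi^\dagger\cN(u)\big]\,dx\,dt=0
\end{equation}
for all smooth $\phi$ that satisfy \eqref{eq:bc} and have compact support in $\Omega$. The support may meet $x=0$. If $u_t$, $u_x$ and $u_{xx}$ are continuous, integration by parts shows that \eqref{eq:weak} is equivalent to \eqref{eq:nls}--\eqref{eq:bc}. A function $f(t)$ is of \emph{Gevrey order $\sigma$} if locally $|f^{(j)}|\le C^{j+1}j!^\sigma$ for all $j$. For $\sigma>1$ this class contains cutoff functions.

\begin{theorem}[Completeness]\label{thm}
Let $n\ge1$, $\alpha$ and $P$ be arbitrary, and let $\Omega$ be admissible.
\begin{itemize}
\item[(i)] A function $u:\Omega\to\CC^n$ is a solution in $\Omega$ if and only if it is the locally uniform limit of a sequence of elements of $\bigcup_N\cS_N$.
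\item[(ii)] Let $u$ be a smooth solution in $\Omega$ such that $u(0,t)$ and $u_x(0,t)$ are of Gevrey order $\sigma\in(1,2)$. For every compact $\cK\subset\Omega$ there are $c>0$ and $\br_N\in\cS_N$ such that
\[
\|\br_N-u\|_{C^k(\cK)}\le C_k\exp(-cN^{1/\sigma})\qquad\text{for all }k\ge0,\ N\ge1\,.
\]
\end{itemize}
\end{theorem}

The core of the proof is the following statement about the boundary alone.

\begin{proposition}[Dressing prescribed boundary values]\label{prop:bv}
Let $L,T>0$ and $\cR=[0,L]\times[-T,T]$. Let $p,q$ be $\CC^n$-valued functions of Gevrey order $\sigma\in(1,2)$, compactly supported in $(-T,T)$, with $P(q-2\alpha p)=0$ and $P^\perp p=0$. Then there are $\br_N\in\cS_N$ that converge in every $C^k(\cR)$, with error $O(\exp(-cN^{1/\sigma}))$, to a limit $\br_\infty$ with $\br_\infty(0,t)=p(t)$ and $\partial_x\br_\infty(0,t)=q(t)$.
\end{proposition}

Proposition~\ref{prop:bv} is proved in Sections 4.1--4.3, and Theorem~\ref{thm} in Section 4.4. We set $\gamma=2/\sigma\in(1,2)$. The positive constants $C,c$ may depend on $p,q,\sigma,L,T$ and may change from line to line.

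\subsection{The Weyl function of the boundary values}

Let $V(t,\lambda)$ be given by \eqref{eq:lax} with $(\br,\br_x)=(p,q)$. It is symmetric, and $V^\sharp=-V$. The associated Riccati equation is
\begin{equation}\label{eq:ric}
m_t=-4i\lambda^2m+V_{12}+F(m)\,,\qquad F(m)=i(pp^\dagger+|p|^2)m-mV_{21}m\,.
\end{equation}

\begin{lemma}\label{lem:ric}
Let $\rho_0$ be large and $\cO_\pm=\{|\lambda|>\rho_0,\ \pm\im\lambda^2>-1\}$. For $\lambda\in\cO_\pm$ the solution $m_\pm$ of \eqref{eq:ric} that vanishes at $t=\pm T$ exists on $[-T,T]$. It is holomorphic in $\lambda$ and satisfies $m_\pm(t,\lambda)=B(\lambda)m_\pm(t,-\lambda)$. Uniformly in $t$,
\begin{equation}\label{eq:mpm}
m_\pm=\frac{p}{2i\lambda}+\frac{q}{4\lambda^2}+O(|\lambda|^{-3})\ \text{ in }\cO_\pm\,,\qquad m_+-m_-=O(e^{-c|\lambda|^\gamma})\ \text{ in }\cO_+\cap\cO_-\,.
\end{equation}
\end{lemma}

\begin{proof}
We first construct an approximate solution by an optimally truncated iteration, in the spirit of \cite{Nei}. Fix a large $\lambda$, put $\nu=\lfloor c_1|\lambda|^\gamma\rfloor$, and define
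\[
\|f\|_k=\sum_{j=0}^k\Big(\frac{\nu}{|\lambda|^2}\Big)^j\,\frac{\sup|f^{(j)}|}{j!}\,,\qquad 0\le k\le\nu\,.
\]
These norms are submultiplicative, and $\|f_t\|_{k-1}\le|\lambda|^2\|f\|_k$. Since $j!\le\nu^j$, the norms of $p,q,p_t,q_t$ are at most $C\sum_j(C\nu^\sigma/|\lambda|^2)^j\le C\sum_j(Cc_1^\sigma)^j$. We fix $c_1$ so that this series converges. Let
\[
m^{(0)}=\frac{V_{12}}{4i\lambda^2}=\frac{p}{2i\lambda}+\frac{q}{4\lambda^2}\,,\qquad m^{(k+1)}=\frac{V_{12}+F(m^{(k)})-\partial_tm^{(k)}}{4i\lambda^2}\,.
\]
Then $\|m^{(0)}\|_\nu+\|\partial_tm^{(0)}\|_\nu\le C_1/|\lambda|$. In each of the norms, $F$ has a Lipschitz constant $C_2$ independent of $\lambda$ on the ball of radius $2C_1/|\lambda|$, because $\|V_{21}\|_\nu\le C|\lambda|$. By induction, $m^{(k)}$ lies in this ball for $\|\cdot\|_{\nu-k}$, and the numbers $d_k=\|m^{(k+1)}-m^{(k)}\|_{\nu-k-1}$ satisfy
\[
d_0\le C|\lambda|^{-3}\,,\qquad d_k\le\frac{|\lambda|^2+C_2}{4|\lambda|^2}\,d_{k-1}\le\frac{d_{k-1}}2\,,\qquad 1\le k\le\nu-1\,.
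\]
Thus $\widetilde m=m^{(\nu-1)}$ equals $m^{(0)}+O(|\lambda|^{-3})$, vanishes at $t=\pm T$, and solves \eqref{eq:ric} up to an error at most $4|\lambda|^2d_{\nu-1}=O(2^{-\nu})$.

For $\lambda\in\cO_\pm$ and $s$ between $t$ and $\pm T$ we have $|e^{-4i\lambda^2(t-s)}|\le e^{8T}$. Gronwall's inequality therefore gives $|m_\pm-\widetilde m|\le C2^{-\nu}$ as long as $|m_\pm|\le2C_1/|\lambda|$, and hence on all of $[-T,T]$. This proves existence and \eqref{eq:mpm}. Holomorphy in $\lambda$ is inherited from the equation. Finally, as $V$ is symmetric, $B(\lambda)m_\pm(t,-\lambda)$ solves \eqref{eq:ric} and vanishes at $t=\pm T$.
\end{proof}

\subsection{Removing the jumps near infinity}

The Weyl function of a multi-soliton is holomorphic at $\infty$, whereas $m_+$ and $m_-$ differ on $\Gamma$. The next lemma removes this jump for $|\lambda|>R$ and keeps both symmetries.

\begin{lemma}\label{lem:M}
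For all large $R$, including $R=\infty$, and $z\in\cR$, there are unitary matrix functions $M^R(z,\lambda)$, defined for large $\lambda\notin\Gamma$ and tending to $I$ as $\lambda\to\infty$, with the following properties. The constants do not depend on $R$ and $z$.
\begin{itemize}
\item[(a)] $M^R(0)$ is symmetric, and $\Phi^R(z)=M^R(z)E(z)M^R(0)^{-1}$ extends to an entire function.
\item[(b)] For finite $R$, $M^R$ is holomorphic in $|\lambda|>R$, and $|M^R-I|\le C/|\lambda|$ for $|\lambda|\ge2R$.
\item[(c)] The function $m^R=M^R_{12}/M^R_{22}$ has an asymptotic expansion $\sum_{k\ge1}m^R_k(z)\lambda^{-k}$ along the ray $\arg\lambda=\pi/4$, with $|m_k^\infty|\le C_k$ and $|m^R_k-m_k^\infty|\le C_ke^{-cR^\gamma}$.
\item[(d)] At $x=0$ one has $2im_1^\infty=p$ and $4m_2^\infty=q$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: the jump.} Let $m=m_\pm$ where $\pm\im\lambda^2>0$, and let $W=W(m)$. Enlarging $\rho_0$ if necessary, define by the binomial series
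\[
M=W\,(W^\sharp W)^{-1/2}\big\rvert_{t=0}\,.
\]
This function is unitary, symmetric and equal to $I+O(1/\lambda)$. Its two pieces $M_\pm$ extend holomorphically to $\cO_\pm$, and $M_\mp^\sharp=M_\pm^{-1}$. Hence $J=M_-^{-1}M_+$ is symmetric and $J^\sharp=J$. By \eqref{eq:mpm}, $J-I=O(e^{-c|\lambda|^\gamma})$ in $\cO_+\cap\cO_-$. Cauchy's estimate on discs of radius $1/(4|\lambda|)$ gives a bound of the same form for $\partial_\lambda J$ on $\Gamma\cap\{|\lambda|\ge\rho_0+1\}$.

Let $\vartheta:\RR\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $\rho>\rho_0+2$ and $R\ge4\rho$ put, on $\Gamma$,
\[
J^R(z)=E(z)\exp\big(\vartheta(|\lambda|-\rho)\,\vartheta(R-|\lambda|)\log J\big)E(z)^{-1}.
\]
Then $(J^R)^\sharp=J^R$, the function $J^R(0)$ is symmetric, and $J^R=I$ unless $\rho<|\lambda|<R$. On $\Gamma$, the matrices $E^{\pm1}$ and their $\lambda$-derivatives are $O(|\lambda|e^{L|\lambda|})$ for large $\lambda$. Since $\gamma>1$,
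\begin{equation}\label{eq:J}
|J^R-I|+|\partial_\lambda J^R|\le Ce^{-c|\lambda|^\gamma}
\end{equation}
uniformly in $\rho$, $R$ and $z\in\cR$. Moreover $J^R=J^\infty$ for $|\lambda|\le R-1$.

\emph{Step 2: a small-norm problem.} Orient the four rays $\Gamma_\rho=\Gamma\cap\{|\lambda|\ge\rho\}$ so that $\im\lambda^2>0$ lies on their $+$ side, and let $\cC$ be the Cauchy integral over $\Gamma_\rho$. A function $f\in H^1(\Gamma_\rho)$ that vanishes at the four endpoints extends by zero to $H^1$ functions on $\RR$ and $i\RR$. Therefore $\cC f$ is bounded by $C\|f\|_{H^1}$, is continuous up to each side of $\Gamma$, and tends to $0$ at $\infty$. As $(\cC f)'=\cC(f')$, its boundary values satisfy $\|\cC_\pm f\|_{H^1}\le C\|f\|_{H^1}$. These constants are independent of $\rho$.

By \eqref{eq:J} we can now fix $\rho$ so large that
\[
y=I+\cC_-\big(y(J^R-I)\big)
\]
is solved in $I+H^1(\Gamma_\rho)$ by the Neumann series, uniformly in $R$ and $z$. Then $Y^R=I+\cC(y(J^R-I))$ satisfies $Y_+^R=Y_-^RJ^R$ and tends to $I$ at $\infty$. It is uniformly bounded, depends continuously on $z$ in the sup norm, and is holomorphic for $|\lambda|<\rho$ and $|\lambda|>R$. For $|\lambda|\ge2R$ we have $|Y^R-I|\le C/|\lambda|$. The coefficients of its expansion along $\arg\lambda=\pi/4$ are
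\[
Y_k^R=-\frac1{2\pi i}\int_{\Gamma_\rho}s^{k-1}\,y\,(J^R-I)\,ds\,.
\]
Since $\|J^R-J^\infty\|_{H^1}\le Ce^{-cR^\gamma}$, the same bound holds for the difference of the corresponding functions $y$. Together with \eqref{eq:J} this gives
\begin{equation}\label{eq:Y}
\sup|Y^R-Y^\infty|\le Ce^{-cR^\gamma},\qquad |Y_k^\infty|\le C_k\,,\qquad|Y_k^R-Y_k^\infty|\le C_ke^{-cR^\gamma}.
\end{equation}
Conjugation exchanges the two sides of $\Gamma$ and $(J^R)^\sharp=J^R$. So $Y^R(Y^R)^\sharp$ has no jump, and $Y^R$ is unitary by Liouville's theorem. The map $\lambda\mapsto-\lambda$ preserves the sides and $J^R(0)$ is symmetric. So the function $S$ of Lemma~\ref{lem:sym}(a) built from $Y^R(0)$ has no jump, and $Y^R(0)$ is symmetric.

\emph{Step 3: the large part.} The function $g=M\,Y^\infty(0)^{-1}$ has no jump for $|\lambda|>\rho+1$. It is holomorphic there, unitary and symmetric, and $g(\infty)=I$. The function $Y^R(z)E(z)Y^R(0)^{-1}$ has no jump at all, so it is entire. We apply Lemma~\ref{lem:fac} on the circle $|\lambda|=2\rho$ to the unitary function
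\[
H^R(z)=Y^R(z)E(z)Y^R(0)^{-1}g^{-1}\,,
\]
and we define $M^R(z)=H_-^R(z)Y^R(z)$ for $|\lambda|>2\rho$. Since $H^R(0)=g^{-1}$, we get $M^R(0)=gY^R(0)$, which is symmetric. Consequently $\Phi^R=H_-^RH^R$. This function is holomorphic outside the circle and is continued inside by $H_+^R$, which proves (a).

The set $\{H^\infty(z):z\in\cR\}$ is compact in $\cW$. By \eqref{eq:Y}, used on an annulus around the circle, $\|H^R-H^\infty\|\le Ce^{-cR^\gamma}$. Lemma~\ref{lem:fac} gives $\|H_-^\infty\|\le C$ and $\|H_-^R-H_-^\infty\|\le Ce^{-cR^\gamma}$ for large $R$. This proves (b). It also proves (c), since each $m_k^R$ is a polynomial in the coefficients of $H_-^R$ and $Y^R$.

\emph{Step 4: the boundary values.} Let $z=(0,t)$, and let $\Psi$ be the entire solution of $\Psi_t=V\Psi$ with $\Psi\rvert_{t=0}=I$. Equation \eqref{eq:ric} and its image under $\sharp$ say that
\[
W_t=VW-W\Lambda\,,\qquad\Lambda=\diag(V_{11}-V_{12}m^\sharp,\ V_{22}+V_{21}m)\,.
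\]
By \eqref{eq:mpm} the terms of order $\lambda^0$ in $\Lambda$ cancel, so $\Lambda=-2i\lambda^2\Sigma+O(1/\lambda)$. The matrix $\Delta=W^{-1}\Psi\,(W\rvert_{t=0})$ solves $\Delta_t=\Lambda\Delta$ and equals $I$ at $t=0$. Thus $\Delta E^{-1}$ is block diagonal and equal to $I+O(1/\lambda)$. It follows that $\Psi ME^{-1}$ is $W$ times a block diagonal matrix, and that it tends to $I$.

Since $M^\infty(0)=M$, the entire function $\Phi^\infty(z)\Psi^{-1}=M^\infty(z)(\Psi ME^{-1})^{-1}$ tends to $I$, and so it equals $I$. Hence $M^\infty(z)=\Psi ME^{-1}$ and $m^\infty=m$ at $x=0$. Now (d) follows from \eqref{eq:mpm}.
\end{proof}

\subsection{From Weyl functions to soliton data}

\begin{lemma}[Paired soliton data]\label{lem:rat}
Let $m=\sum_{k\ge1}m_k\lambda^{-k}$ be holomorphic for $|\lambda|\ge a$, with $|m|\le1/4$ and $m(\lambda)=B(\lambda)m(-\lambda)$. For every $N$ there is an element of $\cS_N$, with all $|\lambda_j|<4a$, whose Weyl function $\widehat m$ at $z=0$ satisfies $|\widehat m-m|\le4^{-N}$ for $|\lambda|\ge4a$.
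\end{lemma}

\begin{proof}
The symmetry of $m$ means that $P^\perp m$ and $(i\alpha-\lambda)Pm$ are even, that is,
\begin{equation}\label{eq:lin}
P^\perp m_{2k-1}=0\,,\qquad Pm_{2k}=i\alpha\,m_{2k-1}\,,\qquad k\ge1\,.
\end{equation}
These conditions survive truncation at an even order. Hence the polynomial vector
\begin{equation}\label{eq:v}
v=\bma h\\d\ema,\qquad h(\lambda)=\sum_{k=1}^{2N}m_k\lambda^{2N-k}\,,\qquad d(\lambda)=\lambda^{2N}+i(2a)^{2N}
\end{equation}
satisfies $v(-\lambda)=K(-\lambda)v(\lambda)$. Put $\widehat m=h/d$. The constant term of $d$ serves to keep the eigenvalues off $\Gamma$.

We have $|m_k|\le a^k/4$. For $\lambda\in\Gamma$ and $s=\max(|\lambda|,2a)$ we have $|d|\ge s^{2N}$, so $|\widehat m|\le\sum|m_k|s^{-k}\le1/4$. For $|\lambda|\ge4a$ we have $|\lambda^{2N}/d-1|\le\frac43\,4^{-N}$, so
\[
|\widehat m-m|\le\tfrac1{12}\cdot\tfrac43\,4^{-N}+\tfrac1{12}\,16^{-N}\le\tfrac14\,4^{-N}.
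\]

The polynomial $f=v^\sharp v$ is real, even and monic of degree $4N$. Its discriminant is a polynomial in the real and imaginary parts of $m_1,\dots,m_{2N}$. It is nonzero for $h=0$, when $f=\lambda^{4N}+(2a)^{4N}$. Also, the zeros of $d$ lie off $\Gamma$, and the vanishing of $h$ at any one of them defines a proper subspace of the linear space \eqref{eq:lin}. After an arbitrarily small change of the coefficients of $h$ within this space, we may therefore assume that $f$ has simple zeros and that $v$ vanishes nowhere. We still have $|\widehat m-m|\le4^{-N}$ for $|\lambda|\ge4a$, and $|\widehat m|\le1/2$ on $\Gamma\cup\{|\lambda|\ge4a\}$. So $f=d^\sharp d\,(1+\widehat m^\sharp\widehat m)$ has no zeros on the latter set. Its zeros are thus $\pm\lambda_j,\pm\bar\lambda_j$, with $N$ distinct points $\lambda_j$ in the open first quadrant and $|\lambda_j|<4a$.

Let $\widetilde D$ be the dressing matrix with data $\{\pm\bar\lambda_j,v(\pm\bar\lambda_j)\}$. It is symmetric by Lemma~\ref{lem:sym}(b). The vector $\widetilde Dv$ vanishes at $\pm\bar\lambda_j$. By \eqref{eq:D} it has no poles at $\pm\lambda_j$, because $v(\pm\bar\lambda_j)^\dagger v(\pm\lambda_j)=f(\pm\lambda_j)=0$. Hence $\widetilde Dv/\prod_j(\lambda^2-\bar\lambda_j^2)$ is entire, and it tends to $\be$. So $D=\widetilde D^{-1}$ is a symmetric dressing matrix with zeros $\pm\lambda_j$, and
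\[
D\,\be=\frac{v}{\prod_j(\lambda^2-\bar\lambda_j^2)}\,.
\]
In particular $D_{12}/D_{22}=\widehat m$. Let $w_j$ span $\ker D(\lambda_j)$. The residue $u_jw_j^\dagger\be$ of $D\be$ at $\bar\lambda_j$ is nonzero since $v(\bar\lambda_j)\ne0$. So the last component of $w_j$ can be normalized to $1$. By Lemma~\ref{lem:sym}(b), the data of $D$ have the form \eqref{eq:data}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bv}]
Let $R=\delta\sqrt N$, with $\delta>0$ to be fixed and $N$ large. By Lemma~\ref{lem:M}(a),(b), Lemma~\ref{lem:rat} applies to $m=m^R(0)$ with $a=2R$. Let $\br_N\in\cS_N$ be the resulting multi-soliton and $D(z)$ its dressing matrix. Recall that $\Phi_N=D(z)E(z)D(0)^{-1}$ is entire.

By \eqref{eq:WD}, for $|\lambda|\ge8R$ we can write $M^R(0)=W(m)\Delta$ and $D(0)=W(\widehat m)\widehat\Delta$. The block diagonal factors are holomorphic and invertible there, equal $I$ at $\infty$, and commute with $E$. Therefore
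\[
Z:=D(z)\,\widehat\Delta^{-1}\Delta\,M^R(z)^{-1}=\Phi_N\,W(\widehat m)W(m)^{-1}(\Phi^R)^{-1}.
\]
Putting $H=\Phi^R\,W(m)W(\widehat m)^{-1}(\Phi^R)^{-1}$, we obtain
\[
H=Z^{-1}\cdot\Phi_N(\Phi^R)^{-1}.
\]
The second factor is entire and unitary, $Z^{\pm1}$ are holomorphic for $|\lambda|\ge8R$, and $Z(\infty)=I$. So this is the factorization of $H$ on the circle $|\lambda|=9R$.

On the annulus $8R\le|\lambda|\le10R$, Lemma~\ref{lem:M}(a),(b) gives $|(\Phi^R)^{\pm1}|\le e^{CR^2}$. Hence $|H-I|\le e^{C_*R^2}4^{-N}$ there, with $C_*$ independent of $\delta$ and $N$. We fix $\delta$ by $C_*\delta^2=\log2$. Then $\|H-I\|\le C2^{-N}$ on the circle, and \eqref{eq:small} yields $|Z-I|\le C2^{-N}$ for $|\lambda|\ge9R$.

The vector $D(z)\be$ is a scalar multiple of $ZM^R(z)\be$. So the Weyl function of $\br_N$ differs from $m^R(z)$ by $O(2^{-N})$ for $|\lambda|\ge9R$, uniformly in $z\in\cR$. By Cauchy's estimate and Lemma~\ref{lem:M}(c), its $k$-th coefficient differs from $m_k^\infty(z)$ by at most
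\[
C(9R)^k2^{-N}+C_ke^{-cR^\gamma}\le C_k'\exp(-c'N^{1/\sigma})\,.
\]
By \eqref{eq:rec} and \eqref{eq:nls}, all derivatives of $\br_N$ converge uniformly on $\cR$ at this rate. The limit satisfies $\br_\infty=2im_1^\infty$ and $\partial_x\br_\infty=4m_2^\infty$, and Lemma~\ref{lem:M}(d) completes the proof.
\end{proof}

\subsection{General solutions}

Two more lemmas are needed. The first reduces continuous solutions to Gevrey ones.

\begin{lemma}[Smoothing]\label{lem:smooth}
Let $u$ be a solution in an admissible set $\Omega$, let $\cK\subset\Omega$ be compact, $\sigma>1$ and $0<\varepsilon<1$. There are an admissible set $\Omega'\subset\Omega$ containing $\cK$ and a smooth solution $w$ in $\Omega'$ such that $|w-u|\le2\varepsilon$, and $w(0,t)$, $w_x(0,t)$ are of Gevrey order $\sigma$.
\end{lemma}

\begin{proof}
Let $\Omega'\supset\cK$ be a finite union of rectangles $[0,b)\times(t_1,t_2)$ with closures in $\Omega$. Take Gevrey cutoffs $\chi,\chi_1$ with values in $[0,1]$ and compact supports in $\Omega$, such that $\chi=1$ on $\Omega'$ and $\chi_1=1$ near the support of $\chi$. Let both supports lie in $[0,L)\times(-T,T)$.

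Let $u_\delta$ and $f_\delta$ be the convolutions, in $t$ only, of $\chi_1u$ and $\chi_1\cN(u)$ with a nonnegative Gevrey mollifier of width $\delta$. They are of Gevrey order $\sigma$ in $t$, uniformly in $x$. We have $|u_\delta|\le A:=\sup|\chi_1u|$, and $e_\delta=\chi(\cN(u_\delta)-f_\delta)$ tends to $0$ uniformly as $\delta\to0$. Convolution in $t$ preserves the BCs of the test functions in \eqref{eq:weak}. Hence, for small $\delta$, we have $(i\partial_t+\partial_x^2)u_\delta=-f_\delta$ in $\Omega'$. In particular $\partial_x^2u_\delta$ is continuous there, and integration by parts shows that $u_\delta$ satisfies \eqref{eq:bc}.

We look for $w=u_\delta+v$. Let $F=e_\delta+\chi(\cN(u_\delta+v)-\cN(u_\delta))$, and extend $PF$ evenly and $P^\perp F$ oddly to $x<0$. With the free propagator $\mathcal G(x,s)=(4\pi is)^{-1/2}e^{ix^2/4s}$, consider the equation
\begin{equation}\label{eq:duh}
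v(x,t)=i\int_0^\infty\Big[\int_\RR\mathcal G(x-\xi,s)F(\xi,t-s)\,d\xi-4\alpha\,\mathcal G(x,s)Pv(0,t-s)\Big]ds
\end{equation}
for functions on $[0,\infty)\times(-\infty,T]$ that vanish for $t\le-T$ and have continuous $t$-derivatives of all orders. For $\tau>0$ and $\kappa\ge0$ we use the norms
\[
\|v\|_\kappa=\sum_{k\ge0}\frac{\tau^k}{k!^\sigma}\,\sup e^{-\kappa(t+T)}|\partial_t^kv|\,.
\]
Leibniz' rule gives $\|fv\|_\kappa\le\|f\|_0\|v\|_\kappa$, and clearly $\|v\|_\kappa\le\|v\|_0\le e^{2\kappa T}\|v\|_\kappa$. For a uniformly Gevrey function $f$ we have $\|f\|_0\to\sup|f|$ as $\tau\to0$.

The integrals in \eqref{eq:duh} commute with $\partial_t$, the function $F$ is supported in $|x|\le L$, and $|\mathcal G|\le s^{-1/2}$. So the right side of \eqref{eq:duh}, which is linear in $(F,v)$, has norm at most $C\kappa^{-1/2}(\|F\|_\kappa+\|v\|_\kappa)$ with $C=C(L,\alpha)$. Provided that $\|\chi\|_0\le2$ and $\|u_\delta\|_0\le A+1$, its Lipschitz constant in $v$ on the set $\|v\|_0\le1$ is at most $C'\kappa^{-1/2}$, with $C'=C'(L,\alpha,A)\ge C$.

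We choose the parameters in the following order. First take $\kappa$ with $C'\kappa^{-1/2}\le1/2$, and put $\varepsilon'=\varepsilon e^{-2\kappa T}$. Next take $\delta$ with $\sup|e_\delta|\le\varepsilon'/4$ and $|u_\delta-u|\le\varepsilon$ in $\Omega'$. Last take $\tau$ with $\|\chi\|_0\le2$, $\|u_\delta\|_0\le A+1$ and $\|e_\delta\|_0\le\varepsilon'/2$. Then \eqref{eq:duh} defines a contraction of the ball $\|v\|_\kappa\le\varepsilon'$, and its fixed point satisfies $\|v\|_0\le\varepsilon$.

Formula \eqref{eq:duh} extends $v$ continuously to all $x\in\RR$, with $Pv$ even and $P^\perp v$ odd. As a distribution, $iv_t+v_{xx}+F$ equals $4\alpha Pv(0,t)$ times the Dirac mass at $x=0$. Thus $v_{xx}$ is continuous for $x\ge0$, $P^\perp v(0,t)=0$, and $2Pv_x(0^+,t)=4\alpha Pv(0,t)$. So $w$ satisfies \eqref{eq:nls}--\eqref{eq:bc} in $\Omega'$. The relation $w_{xx}=-iw_t-\cN(w)$ shows that $w$ is smooth, and that $\partial_t^kw$ and $\partial_t^kw_{xx}$ are both bounded by $C^{k+1}k!^\sigma$. By interpolation in $x$, a bound of the same form holds for $\partial_t^kw_x$.
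\end{proof}

The second lemma is a known unique continuation property, cf.~\cite{Isa}. We include the short proof for one space dimension.

\begin{lemma}[Uniqueness]\label{lem:ucp}
Two smooth solutions of \eqref{eq:nls} in an admissible set coincide if their values and their first $x$-derivatives agree at $x=0$.
\end{lemma}

\begin{proof}
Given a point $(x_0,t_0)$ of the set, choose a rectangle $[0,b]\times[t_0-\delta,t_0+\delta]$ in the set with $b>x_0$. The difference $y$ of the two solutions, extended by zero to $x<0$, is of class $H^2$ there and satisfies $|iy_t+y_{xx}|\le C|y|$. Put
\[
\psi=x+b(t-t_0)^2/\delta^2\,,\qquad\varphi=(b+1-\psi)^2\,.
\]
On the compact set $\{x\ge0,\ \psi\le b\}$ we have $|\varphi_x|\ge2$ and $\varphi_{xx}=2$. The operator $e^{\tau\varphi}(i\partial_t+\partial_x^2)e^{-\tau\varphi}$ is the sum of the formally self-adjoint part $L_1=i\partial_t+\partial_x^2+\tau^2\varphi_x^2$ and the skew-adjoint part $L_2=-2\tau\varphi_x\partial_x-2\tau-i\tau\varphi_t$, and
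\[
[L_1,L_2]=-8\tau\partial_x^2+8\tau^3\varphi_x^2-4i\tau\varphi_{xt}\partial_x+\tau\varphi_{tt}\,.
\]
Since $\|(L_1+L_2)h\|_{L^2}^2\ge\langle[L_1,L_2]h,h\rangle$, we get
\[
\tau^3\|e^{\tau\varphi}f\|_{L^2}^2\le\|e^{\tau\varphi}(if_t+f_{xx})\|_{L^2}^2
\]
for large $\tau$ and all $f\in H^2(\RR^2)$ supported in that compact set. Let $x_0<b'<b$, and let $f$ be $y$ times a smooth function of $\psi$ that equals $1$ for $\psi\le b'$ and vanishes near $\psi\ge b$. After absorbing the term $C|f|$, we find $\|e^{\tau\varphi}f\|_{L^2}\le Ce^{\tau(b+1-b')^2}$. Letting $\tau\to\infty$ gives $y=0$ where $\psi<b'$, and in particular at $(x_0,t_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
(ii) Let $\omega(t)$ be a Gevrey cutoff, compactly supported in $\{t:(0,t)\in\Omega\}$ and equal to $1$ on an open set $\mathcal I$ that contains the projection of $\cK$ to the $t$-axis. Apply Proposition~\ref{prop:bv} to $p=\omega\,u(0,\cdot)$ and $q=\omega\,u_x(0,\cdot)$, with $L$ and $T$ large. The limit $\br_\infty$ is a smooth solution of \eqref{eq:nls}. By Lemma~\ref{lem:ucp} it equals $u$ in the admissible set $\Omega\cap([0,L)\times\mathcal I)$, which contains $\cK$.

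(i) Identity \eqref{eq:weak} passes to locally uniform limits. Conversely, let $u$ be a solution. By Lemma~\ref{lem:smooth} and (ii), with $\sigma=3/2$, it can be approximated uniformly on any compact subset of $\Omega$ by elements of $\bigcup_N\cS_N$. An exhaustion of $\Omega$ by compact sets gives the required sequence.
\end{proof}

\begin{rmk}
The same proof shows that every continuous solution of \eqref{eq:nls} in a rectangle $(-b,b)\times(t_1,t_2)$, with no BCs, is a locally uniform limit of whole-line multi-solitons. One takes $\cR=[-L,L]\times[-T,T]$ and omits every assertion that involves $K$ or $B$. In Lemma~\ref{lem:rat}, the zeros of $D$ are then the $2N$ zeros of $f$ in the upper half-plane. In \eqref{eq:duh}, the extension and the term with $\alpha$ are dropped. Lemma~\ref{lem:ucp} is used on both sides of $x=0$.
\end{rmk}

\section{Examples and consequences}

The operator $-\partial_x^2$ with the BCs \eqref{eq:bc} is self-adjoint and bounded below, with form domain
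\[
\mathcal H=\{f\in H^1(0,\infty):P^\perp f(0)=0\}\,.
\]
The map $\cN$ is locally Lipschitz on $\mathcal H$. So the usual contraction argument gives, for each initial value in $\mathcal H$, a solution in a strip $[0,\infty)\times(-\delta,\delta)$. By Theorem~\ref{thm}, all these finite-energy solutions are limits of multi-solitons on their whole interval of existence, including those that consist of radiation only. The theorem also covers solutions on a finite interval $0\le x<b$, whatever condition or forcing acts at $x=b$.

Real-analytic solutions fall under part (ii) for every $\sigma\in(1,2)$. Examples are the plane waves $\mathbf a\,e^{2i|\mathbf a|^2t}$ with $\alpha=0$ and $P\mathbf a=\mathbf a$, and the boundary-bound solitons of \cite[Prop.~2]{ZZ}. The latter were obtained there by a separate construction with imaginary eigenvalues. We now see that they lie in the closure of the moving solitons.

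It was observed in \cite{CZ,ZZ} that the boundary can change the polarization of a soliton. With enough solitons, the whole field in a bounded window can be prescribed to any accuracy.

\begin{proposition}[Shaping the field]\label{prop:shape}
Let $\varepsilon,L,T>0$.
\begin{itemize}
\item[(a)] Let $t_1<\dots<t_k$, and let $f_1,\dots,f_k:[0,L]\to\CC^n$ be continuous with $P^\perp f_j(0)=0$. There are $N$ and $\br\in\cS_N$ such that $|\br(x,t_j)-f_j(x)|<\varepsilon$ for all $j$ and all $x\in[0,L]$.
\item[(b)] Let $p,q:[-T,T]\to\CC^n$ be continuous with $P(q-2\alpha p)=0$ and $P^\perp p=0$. There are $N$ and $\br\in\cS_N$ such that $|\br(0,t)-p(t)|+|\br_x(0,t)-q(t)|<\varepsilon$ for $|t|\le T$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Approximate each $f_j$ uniformly on $[0,L]$ by an element of $\mathcal H$, and solve \eqref{eq:nls}--\eqref{eq:bc} with this value at $t=t_j$ in a thin strip around $t_j$. The strips can be taken disjoint. Their union is admissible, and Theorem~\ref{thm}(i) applies to it.

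(b) Extend $(p,q)$ to a compactly supported continuous pair that satisfies the same linear relations, convolve it with a Gevrey mollifier, and apply Proposition~\ref{prop:bv} with a larger $T$.
\end{proof}

Finally, the approximation cannot be made global in $L^2$.

\begin{proposition}[No global approximation]\label{prop:no}
Every $\br\in\cS_N$ satisfies $\sup_{x\ge0}|\br(x,t)|\le\int_0^\infty|\br(x,t)|^2dx$. Consequently the multi-soliton profiles are not dense in $L^2(0,\infty)$.
\end{proposition}

\begin{proof}
A pair in \eqref{eq:data} with $\bb_j=0$, applied first, contributes the even factor $\diag\big(I_n,(\lambda^2-\lambda_j^2)/(\lambda^2-\bar\lambda_j^2)\big)$. This only rescales the other $\bb_k$, so we may assume that all $\bb_j\ne0$.

Write $D=I+D_1/\lambda+\cdots$. Then $D_1=\sum(\bar\mu_j-\mu_j)\Pi_j$ and $|(\Pi_j)_{12}|\le1/2$, which gives $|\br|\le4\sum_{j=1}^N\im\lambda_j$. The $x$-part of the Lax pair gives $\partial_xD_{22}=-\br^\dagger D_{12}$, so $\partial_x(D_1)_{22}=\frac i2|\br|^2$. At $x=0$ the function $D_{22}$ is even, so $(D_1)_{22}=0$. As $x\to+\infty$, the kernel at $\lambda_j$ tends to a line in $\CC^n\oplus0$ and the kernel at $-\lambda_j$ tends to $\CC\be$. Hence $D_{22}\to\prod_j(\lambda+\lambda_j)/(\lambda+\bar\lambda_j)$ and $(D_1)_{22}\to2i\sum_j\im\lambda_j$. Thus $\int_0^\infty|\br|^2dx=4\sum_{j=1}^N\im\lambda_j$.

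The inequality $\|f\|_{L^\infty}\le\|f\|_{L^2}^2$ passes to limits in $L^2$, and it fails for all small nonzero multiples of any $f\ne0$.
\end{proof}

We do not know whether the exponent $1/\sigma$ in Theorem~\ref{thm}(ii) is optimal. The time-dependent BCs of \cite{Gru,Xia,CCRZ} are not covered by our proof.

\end{document}
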